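# Surgery and index theory for singularity-free spacetimes satisfying the dominant energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space of geodesically complete closed universes that strictly satisfy the dominant energy condition and pass from contraction to expansion. On a simply connected spin manifold of dimension at least five, such spacetimes exist if and only if the $\alpha$-index vanishes. In even dimensions at least six, the index difference of the Dirac–Witten operator then detects non-trivial homotopy in every degree in which its target is non-zero. The main tool is a surgery theorem for static spacetimes, which preserves the homotopy type of the whole space of such spacetimes.

## 1 Introduction

### 1.1 The dominant energy condition beyond a single time slice

A time-oriented Lorentzian manifold satisfies the *strict dominant energy condition* if its Einstein tensor has $T(v,w)>0$ for all non-zero future causal vectors $v,w$. The metric and second fundamental form $(g,\mathrm{II})$ of a spacelike hypersurface $M$ then belong to the space $\mathcal I^+(M)$ of initial value pairs with $\rho>|j|$.

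Let $M$ be closed, spin and of dimension $n$. Glöckle [Gl] constructed a comparison map $\Phi$ from the suspension of the space $\mathcal R^+(M)$ of positive scalar curvature metrics to $\mathcal I^+(M)$, and an index difference
$$\overline\alpha\text{-diff}\colon \pi_{k+1}(\mathcal I^+(M))\longrightarrow KO^{-n-k-1}(*).$$
He proved the following.

* **(G1)** The composition $\overline\alpha\text{-diff}\circ\Phi_*\circ\mathrm{Susp}$ is Hitchin's index difference $\alpha\text{-diff}$ on $\pi_k(\mathcal R^+(M))$.
* **(G2)** If $\alpha(M)\neq0$, then for large $c$ the pairs $(g,-cg)$ and $(g,cg)$ lie in different path components of $\mathcal I^+(M)$.

The corresponding question for vacuum initial data is taken up in [GG].

These results concern a single instant of time. We ask whether the same topology is present among global spacetimes without singularities. This is a much stronger demand, because along complete light rays the energy condition acts like a lower bound on Ricci curvature. The singularity theorems exploit this, and it restricts the topology [AG, SW] and the expansion history [BGV] of a complete spacetime.

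Let $\mathcal B(M)$ be the space of *bouncing spacetimes*. These are the geodesically complete Lorentzian metrics on $\mathbb R\times M$ that satisfy the strict dominant energy condition and whose slices $\{t\}\times M$ are spacelike Cauchy hypersurfaces, with negative mean curvature for $t<0$ and positive mean curvature for $t>0$. It carries the topology of locally smooth convergence. A family of such spacetimes sweeps out a family of initial values with one more parameter. This defines $\overline\alpha\text{-diff}\colon\pi_k(\mathcal B(M))\to KO^{-n-k-1}(*)$; see Section 4.1. As in [Gl], no matter model is prescribed.

### 1.2 Static spacetimes and main result

Our examples come from static spacetimes. Let $\mathcal S(M)$ be the space of pairs $(g,N)$, consisting of a metric and a positive function, for which $-N^2dt^2+g$ satisfies the strict dominant energy condition. A slowly varying scale factor gives a map $\beta\colon\mathcal S(M)\to\mathcal B(M)$.

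**Main Theorem.** *Let $M$ be a closed connected spin manifold of dimension $n\ge5$.*

1. *If $M$ is simply connected, then*
$$\mathcal B(M)\neq\varnothing\iff\mathcal S(M)\neq\varnothing\iff\alpha(M)=0,$$
*and the homotopy type of $\mathcal S(M)$ depends only on the spin bordism class of $M$.*

2. *Let $n\geq 6$, $k\geq0$ and $s\in\mathcal S(M)$. The composition*
$$\pi_k(\mathcal S(M),s)\xrightarrow{\ \beta_*\ }\pi_k(\mathcal B(M),\beta(s))\xrightarrow{\ \overline\alpha\text{-diff}\ }KO^{-n-k-1}(*)$$
*is surjective if $n+k+1\equiv1,2 \bmod 8$. It is rationally surjective if $n$ is even and $n+k+1\equiv0\bmod4$.*

Both parts rest on the following result, which needs no spin structure.

**Theorem 1.1.** *If the closed manifold $X'$ is obtained from $X^n$ by a surgery on a sphere $S^q$ with $2\le q\le n-3$, then $\mathcal S(X)$ and $\mathcal S(X')$ are homotopy equivalent.*

The condition defining $\mathcal S$ lies between positive Ricci curvature and positive scalar curvature. For the latter, the analogues of these results are due to Gromov–Lawson [GL], Stolz [St], Chernysh [Ch], Walsh [Wal] and Botvinnik–Ebert–Randal-Williams [BER]. They have been extended in part to surgery stable curvature conditions [Ko, FK]. That theory does not apply here: our condition involves the lapse $N$, and it is not preserved by connected sums (Remark 4.7). The null energy condition alone is the substatic condition [LX], a kind of weighted Ricci bound. The closest surgery results known to us are those of Reiser–Tripaldi [RT] for positive Bakry–Émery Ricci curvature. They concern existence and do not control scalar curvature.

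The idea of the proof is as follows. A Kerr–Schild type deformation along the light rays leaving a submanifold opens a throat around it, similar to that of an extremal charged black hole. At the bottom of the throat, the cross-section can be changed along any path in an open set of geometries. In this way we reach a product of two round spheres, and either sphere can then be filled in. To show that the dual surgery undoes the first one, we observe that the doubly surgered region can be cut off along each of its cross-sections. Given Theorem 1.1, the rational statement follows by the strategy of [BER], and the $\mathbb Z/2$-statement follows from [CSS].

**Corollary 1.2.** *If $M$ is a closed simply connected spin manifold of even dimension $n\ge6$ with $\alpha(M)=0$, then $\mathcal B(M)$ has a non-trivial $k$-th homotopy group or set whenever $KO^{-n-k-1}(*)\ne0$.*

Section 2 develops the gluing calculus for static spacetimes. Section 3 proves Theorem 1.1 and the existence statement. Section 4 treats the index difference and proves the Main Theorem.

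## 2 Static spacetimes

### 2.1 Curvature formulae

For a pair $(g,N)$ on an $n$-manifold, put
$$R=\operatorname{scal}^g,\qquad Q=\operatorname{ric}^g-\frac{\nabla^2N}{N}+\frac{\Delta N}{N}\,g,$$
where $\Delta=\operatorname{tr}\nabla^2$. We view $Q$ as an endomorphism. The Einstein tensor of $-N^2dt^2+g$ has energy density $R/2$, no momentum density, and stress $Q-R/2$. The strict dominant energy condition is therefore equivalent to
$$0<Q<R. \tag{1}$$
We call such pairs *admissible*. Condition (1) defines an open convex cone. It implies $R>0$, and it holds if $\operatorname{ric}^g>0$ and $N=1$. The space $\mathcal S(X)$ is open in a Fréchet space, so it is metrizable and has the homotopy type of a CW-complex.

We write pairs as $g=u^{-2}\hat g$, $N=u^{-1}e^w$. If $\hat R,\hat Q$ belong to $(\hat g,e^w)$, the conformal change formulae give
$$u^{-2}R=\hat R+2(n-1)\frac{\Delta u}u-n(n-1)\frac{|du|^2}{u^2},\qquad u^{-2}Q=\hat Q+(n-1)\frac{\nabla^2u-\langle du,dw\rangle}{u},$$
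with all operations taken in $\hat g$. The common factor $u^2$ does not affect (1) and will be dropped.

The data $(\hat g,u,w)$ are *adapted* on $\Sigma\times I$ if $\hat g=ds^2+h_s$ and $w=w(s)$. With primes for $s$-derivatives, put
$$K=\tfrac12h^{-1}h',\qquad \Theta=\operatorname{tr}K-(n-1)\frac{u'}{u},$$
and define on each slice
$$\check Q=\operatorname{ric}^h+(n-1)\frac{\nabla_h^2u}u,\qquad \check R=\operatorname{scal}^h+2(n-1)\frac{\Delta_hu}u-n(n-1)\frac{|d_hu|^2}{u^2}.$$
The Gauß, Codazzi and Riccati equations yield
$$\begin{aligned}
R&=\check R-2\operatorname{tr}K'-(\operatorname{tr}K)^2-|K|^2+2(n-1)\frac{u''+u'\operatorname{tr}K}{u}-n(n-1)\frac{u'^2}{u^2},\\
Q_{ss}&=-\operatorname{tr}K'-|K|^2+(n-1)\frac{u''}u+\Theta w',\\
Q_{s\Sigma}&=\operatorname{div}_hK-d_h\operatorname{tr}K+(n-1)\frac{d_hu'-d_hu\circ K}{u},\\
Q_\Sigma&=\check Q-K'-(\Theta+w')K+w''+w'^2+\Theta w'.
\end{aligned}\tag{2}$$
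For a function $\phi(s)$, the data $(e^{2\phi}\hat g,e^\phi u,w+\phi)$ describe the same pair. This change multiplies both $K-w'$ and $\Theta$ by $e^{-\phi}$.

**Conventions.** Our constructions have parameters that must be chosen, one after another, sufficiently small or large. All estimates are locally uniform in the data. By partitions of unity, the required bounds can be taken to be continuous functions of the data and of the earlier parameters. The constructions thus give continuous maps whose homotopy classes do not depend on the choices. We suppress identifications by collars and tubular neighbourhoods, which form contractible spaces of choices. When two pieces are glued, the lapse of the inner one is multiplied by a constant to make it continuous.

### 2.2 Corners

A *corner* is a slice $s=s_0$ of an adapted region across which $(h,u,w)$ is continuous, and on each side of which it is smooth. Let $[\,\cdot\,]$ denote the limit from $s<s_0$ minus the limit from $s>s_0$. Put $J=[K-w']$ and $\theta=[\Theta]$. The corner is *good* if
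$$0<J<2\theta .$$
This is the strict dominant energy condition for the thin shell of Israel [Is]. The next lemma is in the spirit of Perelman's gluing theorem [Pe] and is proved in the appendix.

**Lemma 2.1.** *A piecewise admissible pair with finitely many good corners becomes admissible after mollification in $s$ near the corners, at any sufficiently small width. The bound on the width is uniform in compact families. In such families the following are allowed:*

* *the layer between two corners may shrink to width zero, its data staying admissible and both corners staying good;*
* *a corner may fade out as $t\to0$, meaning that the jumps of the derivatives of $(h,u,w)$ are $O(t)$ while $(J,\theta)/t$ stays in a compact subset of $\{0<J<2\theta\}$.*

From now on we allow good corners and smooth them at the end.

### 2.3 Horizons, caps and necks

**Definition 2.2.** A *horizon* on a closed $(n-1)$-manifold $\Sigma$ is a triple $\mathfrak h=(h,u,\kappa)$ of a metric, a positive function and a positive constant such that
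$$0<\check Q+\kappa^2<\check R.$$
We identify $(h,u,\kappa)$ with $(c^2h,cu,\kappa/c)$ for constants $c>0$.

A *cap* for $\mathfrak h$ is a compact manifold $Z$ with boundary $\Sigma$ and an admissible pair, adapted near $\Sigma$ with $s$ increasing outwards, that has boundary values $h,u$ and satisfies
$$0<K-w'+\kappa<2\Theta\quad\text{on }\Sigma. \tag{3}$$

Condition (3) says that the cap forms a good corner with any exterior whose boundary values $(K,u',w')$ are close to $(0,0,\kappa)$.

**Lemma 2.3.** *Let $\mathfrak h_\tau=(h_\tau,u_\tau,\kappa_\tau)$, $\tau\in[0,1]$, be a smooth path of horizons.*

1. *Each cap $Z$ for $\mathfrak h_0$ can be rescaled and extended by a collar, the neck, to a cap $\mathfrak h_*Z$ for $\mathfrak h_1$. Paths homotopic relative to their endpoints give homotopic caps.*
2. *$Z$ and $\mathfrak h_*Z$ are joined by a path of caps lying over the path $\mathfrak h_\tau$.*
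3. *If $Z_\tau$ is any path of caps lying over $\mathfrak h_\tau$, then $\mathfrak h_*Z_0$ is homotopic to $Z_1$ through caps for $\mathfrak h_1$.*

*Proof.* Choose $c$ large and then $\delta$ small. On $\Sigma\times[0,1/\delta]$ take the adapted data
$$h_{\delta s},\qquad u=e^{c(1-\delta s)}u_{\delta s},\qquad w'=\kappa_{\delta s}-c\delta .$$
There is a constant $C$, depending only on the path, with $|K|\le C\delta$ and $|\Theta-(n-1)c\delta|\le C\delta$. For large $c$, it follows that $\Theta\geq\delta$ and that (3) holds on every slice with $\kappa=\kappa_{\delta s}$.

Now fix $c$. By (2),
$$Q_{ss}=\Theta w'+O(\delta^2),\quad Q_{s\Sigma}=O(\delta),\quad Q_\Sigma=\check Q+\kappa_{\delta s}^2+O(\delta),\quad R=\check R+O(\delta).$$
The entry $Q_{ss}$ is positive and of exact order $\delta$, whereas $|Q_{s\Sigma}|^2=O(\delta^2)$. So the neck is admissible for small $\delta$.

Multiply the function $u$ of $Z$ by $e^c$, which is a homothety. At $s=0$ we have $(K,u',w')=(0,0,\kappa_0)+O(\delta)$, so $Z$ and the neck form a good corner. All of this works in families, which proves (1).

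For (2), cut the neck off at $s=\tau/\delta$ and multiply $u$ by $e^{-c(1-\tau)}$. For (3), attach $Z_\tau$, suitably rescaled, to the part $s\ge\tau/\delta$ of the neck, and let $\tau$ run from $0$ to $1$. ∎

## 3 Surgery

### 3.1 Opening a throat

Let $(g,N)\in\mathcal S(X)$, and let $B\subset X$ be a closed submanifold of codimension $p+1\ge3$. We describe the pair by $u=1/N$, $w=0$ and the optical metric $\hat g=N^{-2}g$. If $r$ is the $\hat g$-distance from $B$, then $\hat g=dr^2+h_r$ for $0<r\le r_0$, where $r_0$ is small.

Write $A,\vartheta,R^0,Q^0$ for the quantities $K,\Theta,R,Q$ of these data. Let $\Pi$ be the orthogonal projection onto the tangent spaces of the normal $p$-spheres. The standard expansion of $A$ and the Gauß equation give
$$\begin{gathered}
A=\frac\Pi r+O(1),\qquad \vartheta=\frac pr+O(1),\\
\check Q=\frac{p-1}{r^2}\Pi+O(r^{-1}),\qquad \check R=\frac{p(p-1)}{r^2}+O(r^{-1}).
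\end{gathered}\tag{4}$$
For small $r_0$ and $r\le r_0$, the triple $\mathfrak h_r=(h_r,u,\frac1{2r})$ is therefore a horizon. Moreover
$$0<A+\tfrac1{2r}<2\vartheta, \tag{5}$$
so the tube $T_\epsilon=\{r\le\epsilon\}$ is a cap for $\mathfrak h_\epsilon$ whenever $\epsilon\le r_0$.

Let $0\le\chi\le1$ be a cut-off function that equals $1$ for $r\le r_0/2$ and vanishes near $r_0$. For $0\le t<1$, define new data on $X\setminus\{r<\epsilon\}$ by keeping $u$ and putting
$$\hat g_t=f^{-2}dr^2+h_r,\qquad e^{w}=f,\qquad\text{where } f=1-z,\quad z=t\,\chi(r)\sqrt{\epsilon/r}. \tag{6}$$
They agree with the old data for $r\ge r_0$.

**Proposition 3.1.** *For $r_0$ small, and then $\epsilon$ small, the following hold.*

1. *The pair (6) is admissible for all $t\in[0,1)$.*
2. *If $Z$ is a cap for $\mathfrak h_\epsilon$ and $t$ is close to $1$, then $Z$ and (6) form a good corner. Call the resulting admissible pair $X[Z]$. For $\epsilon\le r_1\le r_0$, its part $Z\cup\{\epsilon\le r\le r_1\}$ is a cap for $\mathfrak h_{r_1}$.*
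3. *$X[T_\epsilon]$ is joined to $(g,N)$ by a path in $\mathcal S(X)$ that depends continuously on $(g,N)$.*

*Proof.* For $r\ge r_0/2$ the change is $O(\epsilon^{1/2})$ in $C^2$, so (1), and the last claim of (2), hold there by openness. Assume from now on that $r\le r_0/2$.

Put $\mu=1-f^2=2z-z^2$. Then
$$\partial_s=f\partial_r,\qquad K=fA,\qquad \Theta=f\vartheta,\qquad w'=f_r,\qquad w''+w'^2=-\tfrac12\mu_{rr}.$$
Substituting in (2) gives the exact identities
$$\begin{gathered}
Q_{ss}=f^2Q^0_{rr},\qquad Q_{s\Sigma}=fQ^0_{r\Sigma},\qquad Q_\Sigma=Q^0_\Sigma+E,\\
E=\mu(\check Q-Q^0_\Sigma)+\mu_rA-\tfrac12(\mu_{rr}+\vartheta\mu_r),\qquad R=R^0+\mu(\check R-R^0)+\vartheta\mu_r .
\end{gathered}$$
Thus $Q=DQ^0D+(0\oplus E)$ with $D=f\oplus1$. By (4),
$$E=a\Pi+b+O(z/r),\qquad R-R^0=pa+O(z/r),$$
where
$$\begin{aligned}
a&=\frac{(p-1)\mu}{r^2}+\frac{\mu_r}r=\frac{(2p-3)z-(p-2)z^2}{r^2},\\
b&=-\frac12\Big(\mu_{rr}+\frac pr\mu_r\Big)=\frac{(2p-3)z-2(p-2)z^2}{4r^2}.
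\end{aligned}$$
Since $p\ge2$ and $0\le z<1$, we have $b\ge z/(4r^2)$ and $a\ge4b$. In particular $pa-(a+b)\ge3b$. For small $r_0$ the error terms are absorbed, and we obtain
$$0\le E\le R-R^0 .$$
We also have $0<DQ^0D<R^0$, because $0<D\le1$. Adding the two inequalities proves (1).

Next, $w'=z/(2r)$, so on each slice
$$K-w'+\tfrac1{2r}=f\cdot\big(A+\tfrac1{2r}\big),\qquad\Theta=f\vartheta.$$
Together with (5), this is the cap condition for $\mathfrak h_r$. At $r=\epsilon$ we have $f=1-t$, so $(K,u',w')\to(0,0,\frac1{2\epsilon})$ as $t\to1$. This proves (2).

Finally, the corner between $T_\epsilon$ and (6) has $J=t(A+\frac1{2\epsilon})$ and $\theta=t\vartheta$. It is good for all $t\in(0,1)$ and fades out as $t\to0$. Lemma 2.1 gives (3). ∎

### 3.2 The surgery map

In Fermi coordinates $(y,x)$ for $\hat g$ along $B$, substitute $y=y_0+\epsilon\bar y$ and $x=\epsilon\bar x$. Then $\epsilon^{-2}\hat g$ and $u$ depend smoothly on $\epsilon\ge0$. At $\epsilon=0$ they are a flat product metric and a constant. We say that data *converge at scale $\epsilon$* to a model if they do so smoothly after this rescaling, uniformly in $y_0$. Strict inequalities for the model then hold for the data when $\epsilon$ is small.

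Let $D^{p+1}_\lambda$ be the unit disc with data
$$\hat g=\frac{d\varrho^2}{1-\lambda\varrho^2}+\varrho^2g_{S^p},\qquad u=1,\qquad w=\tfrac12\lambda\varrho^2 .$$
Its metric has constant curvature $\lambda$. On the product with a flat factor, $R=p(p+1)\lambda$. Up to $O(\lambda^2)$, the eigenvalues of $Q$ are $2p\lambda$ along the disc and $(p+1)\lambda$ along the flat factor. On the slice of radius $\varrho$,
$$\varrho\,\Big(K-w'+\frac1{2\varrho}\Big)=\Pi+\tfrac12+O(\lambda),\qquad 2\varrho\,\Theta=2p+O(\lambda). \tag{7}$$
We fix $\lambda_0>0$, depending only on $n$, such that for $p\geq 2$ and $0<\lambda\le\lambda_0$ condition (1) holds with a margin proportional to $\lambda$, and (7) implies (3). Replacing the flat factor by a round sphere adds an element of the closed cone to $(R,Q)$, so it preserves admissibility.

Now let $p,q\geq2$ with $p+q=n-1$. A horizon on $S^q\times S^p$ is *round* if it has the form $(a^2g_{S^q}+b^2g_{S^p},1,\kappa)$. For these, the horizon condition reads
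$$0<\kappa^2<\check R-\lambda_{\max}(\check Q),$$
and the right-hand side is at least $\max\{(q-1)^2/a^2,(p-1)^2/b^2\}$. Hence **the space of round horizons is contractible**.

Let $\mathfrak o$ be the round horizon with $a=b=\epsilon$ and $\kappa=\frac1{2\epsilon}$. After scaling by $\epsilon$, both
$$C=S^q\times D^{p+1}_{\lambda_0}\qquad\text{and}\qquad C^*=D^{q+1}_{\lambda_0}\times S^p$$
are caps for $\mathfrak o$.

Let $B=S^q\subset X$ be a framed sphere. Orthonormalizing the framing identifies $T_\epsilon$ with $S^q\times D^{p+1}$.

**Lemma 3.2.** *For small $\epsilon$ there is a path of caps from $C$ to $T_\epsilon$, lying over a path $\mathfrak p$ of horizons from $\mathfrak o$ to $\mathfrak h_\epsilon$. Both depend continuously on $(g,N)$.*

*Proof.* We start from $T_\epsilon$ and keep $\kappa=\frac1{2\epsilon}$ throughout.

First, replace $dr^2$ by $dr^2/(1-\lambda r^2/\epsilon^2)$ and put $w=\lambda r^2/(2\epsilon^2)$, for $0\le\lambda\le\lambda_0$. Let $\mathcal T(\epsilon,\lambda)$ denote $(R,Q)$ for the rescaled data, in smoothly varying orthonormal frames. It is smooth in both variables and $\mathcal T(0,0)=0$, so
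$$\mathcal T(\epsilon,\lambda)=\mathcal T(\epsilon,0)+\mathcal T(0,\lambda)+O(\epsilon\lambda).$$
The first term is admissible by hypothesis. The second belongs to $\mathbb R^q\times D^{p+1}_\lambda$ and absorbs the error. By (7), these are caps for $\mathfrak h_\epsilon$.

Second, interpolate $\hat g$ and $u$ linearly to the product of the unit sphere $S^q$ with $D^{p+1}_{\lambda_0}$ scaled by $\epsilon$. At scale $\epsilon$, all these data converge to $\mathbb R^q\times D^{p+1}_{\lambda_0}$ with constant $u$. So they are caps, and their boundary values are horizons.

Third, shrink the radius of $S^q$ from $1$ to $\epsilon$. ∎

Let $X'$ be the result of surgery on $B$. The *surgery map* is
$$\sigma\colon\mathcal S(X)\longrightarrow\mathcal S(X'),\qquad (g,N)\longmapsto X[\mathfrak p_*C^*].$$
It changes a pair only in an arbitrarily small neighbourhood of $B$. Up to homotopy, it is therefore natural under diffeomorphisms, and surgery maps for disjoint spheres commute. Proposition 3.1(3) and Lemmas 2.3(3) and 3.2 show that
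$$\text{the map }(g,N)\longmapsto X[\mathfrak p_*C]\text{ is homotopic to the identity of }\mathcal S(X). \tag{8}$$

### 3.3 Homotopy invariance

*Proof of Theorem 1.1.* Let $\sigma'\colon\mathcal S(X')\to\mathcal S(X)$ be the surgery map for the dual sphere $\{0\}\times S^p$. By symmetry, it suffices to show that $\sigma'\sigma$ is homotopic to the identity.

We may assume that the second surgery takes place in the interior of $C^*$. It turns $C^*$ into a cap $C'$ for $\mathfrak o$ on $S^q\times D^{p+1}$, and $\sigma'\sigma$ is given by $X[\mathfrak p_*C']$. In view of (8), we have to join $C'$ to $C$ through caps for $\mathfrak o$.

The cap $C^*$ is invariant under $O(q+1)\times O(p+1)$, and every step of the second surgery respects this symmetry. From the inside outwards, $C'$ consists of

1. a rescaled copy of $C$;
2. a neck;
3. a region of the form (6);
4. an unchanged part of $C^*$.

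Cut $C'$ along any slice in the last three pieces. We claim that the inner part is a cap for a round horizon. In the neck, this was shown in Lemma 2.3(2). In the third piece, it is Proposition 3.1(2). In the fourth, it follows from (7) with $p$ and $q$ interchanged, since $\kappa=\frac1{2a}$ always defines a round horizon. Where the last two pieces meet, we obtain two values of $\kappa$. For a given slice the permitted values form an interval, so we can pass linearly from one to the other.

Moving the cut inwards, and then rescaling, gives a path of caps between $C'$ and $C$. It lies over a loop $\mathfrak l$ of round horizons based at $\mathfrak o$, and this loop is contractible. By Lemma 2.3, we have homotopies
$$C'\simeq\mathfrak l_*C\simeq\mathrm{const}_*C\simeq C$$
through caps for $\mathfrak o$. All of them depend continuously on $(g,N)$. ∎

We will use a standard fact [Wa, GL].

**Lemma 3.3.** *Spin bordant closed simply connected spin manifolds of dimension $n\ge5$ are related by surgeries on spheres of dimensions between $2$ and $n-3$.*

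Indeed, a spin bordism can be made $2$-connected by surgeries in its interior. It then has a handle decomposition with indices between $3$ and $n-2$.

### 3.4 Blow-ups and existence

Let $G=PSp(3)$ be the isometry group of $\mathbb{HP}^2$, and let $H$ be the stabilizer of a point $o$. Suppose that $B\subset X$ has normal bundle $P\times_H T_o\mathbb{HP}^2$ for a principal $H$-bundle $P$. The *blow-up* of $X$ along $B$ replaces a tube around $B$ by $P\times_HZ_0$, where $Z_0$ is the complement of a ball around $o$.

**Proposition 3.4.** *If $X$ carries an admissible pair, so does its blow-up.*

*Proof.* Let $\gamma_\tau$ be the metric on $S^7$ obtained from the unit sphere by scaling the Hopf fibres by $\tau\in(0,1]$. Its Ricci eigenvalues are $2\tau^{-2}+4\tau^2$ and $12-6\tau^2$, and both exceed $5$. Hence $\mathbb R^{n-8}\times(S^7,\gamma_\tau)$, with constant $u$ and $\kappa=\frac12$, satisfies the horizon inequalities.

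In terms of the distance $s$ from the projective line opposite to $o$, the Fubini–Study metric is $ds^2+\cos^2 s\cdot\gamma_{\sin s}$. Fix a small $s_0$ and take $Z_0=\{s\le s_0\}$, rescaled so that its boundary is $\gamma_{\sin s_0}$. Put $u=1$ and $w=\lambda s^2$ with $\lambda>0$ small.

The product $\mathbb R^{n-8}\times Z_0$ is admissible. Along $Z_0$ this holds because the metric is Einstein with positive constant. Along the flat factor, $Q=\Delta N/N$ is small, and it is positive because the slices are mean convex. The principal curvatures of the boundary are $2\cos s_0\cot2s_0$ (three times), $-\sin s_0$ (four times) and $0$. So (3) holds with $\kappa=\frac12$.

Choose a connection on $P$, and equip $P\times_HZ_0$ with the connection metric whose fibres are scaled by $\epsilon$. It converges at scale $\epsilon$ to the product above. For small $\epsilon$ it is thus a cap for the horizon with fibres $\epsilon^2\gamma_{\sin s_0}$ and $\kappa=\frac1{2\epsilon}$. Deform the fibres to $\epsilon^2\gamma_1$, and then interpolate linearly to $\mathfrak h_\epsilon$. By convergence at scale $\epsilon$, this is a path of horizons. Lemma 2.3 and Proposition 3.1 finish the proof. ∎

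**Lemma 3.5.** *Every class in the kernel of $\alpha\colon\Omega_n^{\mathrm{Spin}}\to KO^{-n}(*)$ is represented by a bundle $P\times_H\mathbb{HP}^2$ over a closed spin manifold.*

*Proof.* With $G$ in place of $H$, this is the theorem of Stolz [St] and Kreck–Stolz [KS]. It remains to show that $\Omega_*^{\mathrm{Spin}}(BH)\to\Omega_*^{\mathrm{Spin}}(BG)$ is onto, which we do one prime at a time.

The fibre of $BH\to BG$ has Euler characteristic $3$. The Becker–Gottlieb transfer [BG], followed by the projection, is therefore a $2$-local stable equivalence. This gives surjectivity at the prime $2$.

At odd primes, the map is equivalent to $B(Sp(2)\times Sp(1))\to BSp(3)$. By the Leray–Hirsch theorem it is onto in homology. Both Atiyah–Hirzebruch spectral sequences collapse, being concentrated in degrees divisible by $4$. Surjectivity in bordism follows. ∎

**Theorem 3.6.** *If $M$ is a closed simply connected spin manifold of dimension $n\geq5$ with $\alpha(M)=0$, then $\mathcal S(M)\ne\varnothing$.*

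*Proof.* The round sphere is admissible. By Theorem 1.1 and Lemma 3.3, the claim holds if $M$ is spin null-bordant.

Otherwise, let $E=P\times_H\mathbb{HP}^2\to B$ be spin bordant to $M$. Let $U\subset E$ be a tube around the section given by $o$, and let $Y$ be the double of $U$. Then $Y$ is spin null-bordant. Its blow-up along the zero section $B$ of the second copy of $U$ is $E$.

By spin surgeries in the first copy of $U$, we turn $Y$ into a connected and simply connected manifold $Y'$. It carries an admissible pair by the first paragraph. By Proposition 3.4, so does its blow-up $E'$ along $B$. The manifold $E'$ is simply connected by van Kampen's theorem. It arises from $E$ by the same spin surgeries, so it is spin bordant to $M$. Theorem 1.1 and Lemma 3.3 apply once more. ∎

## 4 The index difference

### 4.1 Bouncing spacetimes and initial values

Let $\mathcal I_\pm\subset\mathcal I^+(M)$ consist of the pairs with $\pm\operatorname{tr}\mathrm{II}>0$.

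**Lemma 4.1.** *The spaces $\mathcal I_\pm$ are weakly contractible.*

*Proof.* Adding $cg$ to $\mathrm{II}$, for a constant $c\ge0$, does not change $j$. It increases $2\rho$ by $2(n-1)c\operatorname{tr}\mathrm{II}+n(n-1)c^2$. So it preserves $\mathcal I_+$. Given a compact family in $\mathcal I_+$, choose a linear contraction $(g_\tau,\mathrm{II}_\tau)$ in the space of all pairs. For large $c$, the pairs $(g_\tau,\mathrm{II}_\tau+cg_\tau)$ lie in $\mathcal I_+$. The case of $\mathcal I_-$ is symmetric. ∎

The slices of a family $S^k\to\mathcal B(M)$ define a map $S^k\times[-1,1]\to\mathcal I^+(M)$ whose two ends lie in $\mathcal I_-$ and $\mathcal I_+$. By Lemma 4.1 it extends to the suspension, uniquely up to homotopy. We define $\overline\alpha\text{-diff}$ of the family to be that of the resulting class in $\pi_{k+1}(\mathcal I^+(M))$.

**Proposition 4.2.** *For $(g,N)\in\mathcal S(M)$ and small $\eta>0$, the metric*
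$$\beta(g,N)=\cosh^2(\eta t)\,(-N^2dt^2+g)$$
*lies in $\mathcal B(M)$. For a family in $\mathcal S(M)$, the class $\overline\alpha\text{-diff}\circ\beta_*$ equals the $\alpha\text{-diff}$ of the underlying family of metrics.*

*Proof.* Write $\Omega=\cosh(\eta t)$ and $\overline g=\beta(g,N)$. Since $\Omega'/\Omega$ and $\Omega''/\Omega$ are uniformly $O(\eta)$, the conformal factor changes the Einstein tensor by $O(\eta)$. The energy condition therefore persists. The slices are Cauchy hypersurfaces, and their second fundamental form is $\Omega'g/N$, which has the sign of $t$.

Along a geodesic $\gamma$, the quantity $-\overline g(\dot\gamma,\partial_t)=\Omega^2N^2\dot t$ has the bounded derivative $-(\Omega'/\Omega)\,\overline g(\dot\gamma,\dot\gamma)$. On bounded parameter intervals, $\dot t$ and $t$ are thus bounded, and hence so is the spatial velocity. So $\overline g$ is geodesically complete.

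For a compact family, small $\eta$ and $|t|\le1$, the slices are $C^2$-close to $(g,0)$. Deform them linearly to $(g,\eta tg)$, and then increase the constant $\eta$. This stays in $\mathcal I^+(M)$, keeps the ends in $\mathcal I_\pm$, and produces Glöckle's map $\Phi$. The last claim is now (G1). ∎

### 4.2 Main theorem

**Lemma 4.3.** *On spin manifolds, the surgery maps preserve the $\alpha\text{-diff}$ of the underlying metrics.*

*Proof.* For a family over $S^k$, all parameters can be chosen constant, and $\mathfrak p$ can be chosen constant near its starting point $\mathfrak o$. By (8), we have to compare the families $X[\mathfrak p_*C]$ and $X[\mathfrak p_*C^*]$.

In both, the cap and the first part of the neck do not depend on the point of $S^k$. On this part of the neck the metric is $e^{2\phi(s)}(ds^2+h)$, where $h$ is a product of round metrics and $\phi'=c\delta$. For small $\delta$, we can make $\phi$ constant on a subinterval through metrics of positive scalar curvature.

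The two families now arise from a single family with fixed product boundary, by gluing in two fixed metrics of positive scalar curvature. By the additivity theorem for the index [BER, Section 3], such a gluing does not affect the index difference. ∎

Let $\hat V$ be a closed simply connected spin null-bordant $n$-manifold, and let $V=\hat V\setminus\mathring D^n$. Put $\Gamma=\operatorname{Diff}_\partial(V)$. By Lemma 3.3, $V$ is obtained from $D^n$ by interior surgeries of the kind in Theorem 1.1, since the surgery spheres can be moved off a disc. Each disc $D\subset M$ thus gives a homotopy equivalence
$$\sigma_D\colon\mathcal S(M)\longrightarrow\mathcal S(M\#\hat V),$$
and $\Gamma$ acts on the target. The following argument is adapted from [BER, Section 4].

**Lemma 4.4.** *The image of $\pi_0(\Gamma)$ in the group of homotopy classes of self-equivalences of $\mathcal S(M\#\hat V)$ is abelian.*

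*Proof.* Take disjoint, equally oriented discs $D_1,D_2\subset M$. Write $\sigma_i=\sigma_{D_i}$ and $A_i(\varphi)=\sigma_i^{-1}\varphi_*\sigma_i$ for $\varphi\in\Gamma$. An isotopy of $M$ carries $D_1$ to $D_2$, so $A_1(\varphi)\simeq A_2(\varphi)$.

Surgeries in one disc commute up to homotopy with surgeries and diffeomorphisms supported in the other. Hence $\sigma_1\sigma_2$ conjugates $A_1(\varphi)$ and $A_2(\psi)$ to the actions of $\varphi$ and $\psi$ on the two summands of $M\#\hat V\#\hat V$. These diffeomorphisms have disjoint supports and commute. ∎

*Proof of the Main Theorem.* (1) If $\mathcal S(M)$ is non-empty, so is $\mathcal B(M)$, by Proposition 4.2. An element of $\mathcal B(M)$ gives a path from $\mathcal I_-$ to $\mathcal I_+$, so $\alpha(M)=0$ by Lemma 4.1 and (G2). Theorem 3.6 closes the circle. Bordism invariance follows from Theorem 1.1 and Lemma 3.3.

(2) By Proposition 4.2, it suffices to consider $\alpha\text{-diff}$ on $\pi_k(\mathcal S(M),s)$.

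Let $n+k+1\equiv1,2\bmod8$. Crowley, Schick and Steimle [CSS] construct a class in $\pi_k(\operatorname{Diff}_\partial(D^n))$ whose orbit through any metric of positive scalar curvature has non-zero index difference. Its orbit through $s$ lies in $\mathcal S(M)$, which settles this case.

Now let $n=2m$ and $n+k+1=4l$. By surgery on $S^n$ below the middle dimension, there is a spin null-bordant manifold $W$ such that $W\to B\mathrm{Spin}(n)$ is $m$-connected. Put $\hat V=W\,\#\,d(S^m\times S^m)$ with $d$ large.

By Galatius and Randal-Williams [GRW1, GRW2], the scanning map
$$B\Gamma\longrightarrow\Omega_0^\infty MT\mathrm{Spin}(n)$$
is an isomorphism on homology, with arbitrary local coefficients on the target, in a range of degrees that tends to infinity with $d$. In particular it is onto on $\pi_1$ with perfect kernel. Let $B\Gamma^+$ be the plus construction for this kernel. For large $d$, the map $B\Gamma^+\to\Omega_0^\infty MT\mathrm{Spin}(n)$ is $(k+2)$-connected.

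We have $\pi_{k+1}(MT\mathrm{Spin}(n))\otimes\mathbb Q\cong H_{4l}(B\mathrm{Spin}(n);\mathbb Q)$. The class $\hat A_l$ is non-zero in $H^{4l}(B\mathrm{Spin}(n);\mathbb Q)$, as its restriction to a circle subgroup shows. So there is an $x\in\pi_{k+1}(B\Gamma^+)$ on which the fibre integral of $\hat A_l$ does not vanish. Consider the family index of the associated bundle with fibre $M\#\hat V$, as a class in $KO^{-n}(B\Gamma)\cong KO^{-n}(B\Gamma^+)$. By the Atiyah–Singer family index theorem, it is non-zero on $x$.

Let $F=\mathcal S(M\#\hat V)$, and let $\mathcal E\to B\Gamma$ be the Borel construction with fibre $F$. By Lemma 4.4, its classifying map to $B\mathrm{hAut}(F)$ kills every perfect subgroup of $\pi_1(B\Gamma)$. It therefore extends over $B\Gamma^+$. So $\mathcal E$ is pulled back from a fibration $\mathcal E^+\to B\Gamma^+$ with fibre $F$, and $\mathcal E\to\mathcal E^+$ is acyclic.

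Over $\mathcal E$, the bundle of manifolds has a fibrewise metric of positive scalar curvature. Forming pairs by mapping cylinders, this lifts the family index to a class
$$\iota\in KO^{-n}(B\Gamma,\mathcal E)\cong KO^{-n}(B\Gamma^+,\mathcal E^+).$$
Its restriction to $(\operatorname{Cone}F,F)$ is the index difference [BER, Section 3]. Under the identification $\pi_{k+1}(B\Gamma^+,\mathcal E^+)\cong\pi_k(F,\sigma_D(s))$, the image of $x$ is its boundary $\partial x$ in the homotopy sequence of the fibration. Evaluating $\iota$ on this element gives
$$\alpha\text{-diff}(\partial x)=\pm\langle\operatorname{ind},x\rangle\ne0\quad\text{in }KO^{-4l}(*)\cong\mathbb Z.$$
By Theorem 1.1 and Lemma 4.3, the class $(\sigma_D)_*^{-1}\partial x\in\pi_k(\mathcal S(M),s)$ has the same index difference. ∎

### 4.3 Corollaries and examples

Corollary 1.2 follows by combining the two parts of the Main Theorem. Part (2) also applies to every spin manifold of dimension at least six with positive Ricci curvature, whatever its fundamental group.

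**Example 4.5.** The space $\mathcal B(S^6)$ has elements of infinite order in $\pi_k$ for $k=1,5,9,\dots$. The space $\mathcal B(S^8)$ is disconnected. In dimensions $8l+1$ and $8l+2$, with $l\ge1$, a homotopy sphere carries a bouncing spacetime exactly when its $\alpha$-index vanishes.

**Example 4.6.** In odd dimensions we do not obtain rational surjectivity in all degrees, but surgery invariance transfers known classes. For $n=4l-1\ge7$, Wraith [Wr] found metrics of positive Ricci curvature on $S^n$ with infinitely many Kreck–Stolz invariants, and hence infinitely many index differences. By Theorem 1.1 and Lemmas 3.3 and 4.3, $\mathcal B(M)$ has infinitely many path components for every simply connected spin null-bordant $M$ of this dimension.

**Remark 4.7.** If $\mathcal S(X)\neq\varnothing$, then $\pi_1(X)$ is finite. Otherwise the optical metric on the universal cover contains a line. This line lifts to a complete null geodesic without conjugate points, which contradicts the strict null energy condition. For example, $\mathbb{RP}^7$ carries an admissible pair, but $\mathbb{RP}^7\#\mathbb{RP}^7$ does not, although it has positive scalar curvature.

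## Appendix: Smoothing of corners

*Proof of Lemma 2.1.* Write $\xi=(h,u,w)$, and let $s_i$ be the positions of the corners. Choose a mollifier $\varpi$ that is supported in $[-1,1]$ and positive in the interior. Put $\varpi_\nu(s)=\nu^{-1}\varpi(s/\nu)$. Replace $\xi$ by $\xi*\varpi_\nu$ near the corners, using a fixed cut-off. Away from the corners, the data converge smoothly as $\nu\to0$.

By (2), $(R,Q)$ is affine in $\xi''$, with coefficients depending only on $\xi$. We have
$$(\xi*\varpi_\nu)''=-\sum_i\varpi_\nu(s-s_i)\,[\xi']_i+\xi''*\varpi_\nu,$$
where $\xi''$ is the piecewise second derivative. The $i$-th summand contributes
$$\varpi_\nu(s-s_i)\,\big((2\theta_i,\ \theta_i\oplus J_i)+o(1)\big)$$
to $(R,Q)$. Since the corner is good, this lies in the cone (1), with a margin proportional to $\varpi_\nu(s-s_i)$. All remaining terms are uniformly bounded.

Hence there is a constant $C$ such that (1) holds wherever $\varpi_\nu(s-s_i)\ge C$ for some $i$. At every other point, $|s-s_i|\ge(1-o(1))\nu$ for all $i$. There, all but $o(1)$ of the mass of the mollifier lies in a single layer. The remaining terms are then $o(1)$-close to the admissible values in that layer, and adding the corner terms preserves (1). None of these estimates depends on the distance between the corners.

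For a fading corner, the remaining terms differ from the admissible one-sided values by $O(t)+o(1)$. Where $\varpi_\nu\ge C$, the error $O(t)$ is absorbed by the corner term, whose margin is proportional to $t\varpi_\nu$. Elsewhere the previous argument applies unchanged. ∎
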